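# Square-root many correct seeds suffice for graph matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given two correlated Erdős–Rényi graphs and a vertex matching of which an unknown part is correct. For exact recovery, the algorithms of Yu, Xu and Lin need between $\sqrt{n\log n}$ and $n^{1-o(1)}$ correct pairs, depending on the density. We show that, at any fixed correlation, $O(\sqrt n)$ correct pairs suffice when the average degree is $n^{\Omega(1)}$, and $n^{1/2+o(1)}$ suffice down to the information-theoretic density threshold. The algorithm uses polylogarithmically many matrix multiplications. The theorem also allows vanishing correlation and arbitrary lists of candidate pairs, which gives new bounds for matching with error-free seeds and with no seeds. We give low-degree evidence that the exponent $1/2$ is optimal.

## 1. Model and results

Sample a parent graph from $\mathcal G(n,p)$. Form $G_1$ and $G_2$ by keeping each parent edge with probability $s$, independently for the two graphs. Then relabel $G_2$ by an unknown permutation $\pi^*$. Write
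$$q=ps,\qquad r=ps^2,\qquad d=nq,\qquad D=nr,\qquad \Lambda=\log(e/s).$$
All parameters may depend on $n$, and "w.h.p." means with probability $1-o(1)$.

We also receive a set of *seeds* $\mathcal S\subseteq[n]^2$, independent of the graphs given $\pi^*$. A seed $(u,v)$ is *correct* if $v=\pi^*(u)$. We are not told which seeds are correct. In the *permutation model* of [LS, YXL], $\mathcal S$ is a uniformly random permutation with exactly $\beta n$ correct pairs.

### 1.1 Best previous results

**Partially correct seeds.** Let $p$ be bounded away from $1$. Improving on Lubars and Srikant [LS], Yu, Xu and Lin [YXL] proved exact recovery in the permutation model when
$$\beta\gtrsim\max\left\{\frac{\log n}{D},\ \sqrt{\frac{\log n}{ns^2}}\right\}.\tag{1}$$
For $np^2\le1/\log n$ and $D\ge128\log n$, they also proved it when
$$\beta\gtrsim\max\left\{\frac{\log n}{D^2},\ \sqrt{\frac{\log n}{ns^4}},\ \sqrt{\frac{np^3(1-s)\log n}{s}}\right\}.\tag{2}$$
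These bounds use one-hop and two-hop neighbourhoods, and three or more hops were left open. Kazemi, Hassani and Grossglauser [KHG] match all but $o(n)$ vertices when $\beta\gtrsim D^{-2}$ and $n^{-1}\ll p\le n^{-5/6-\Omega(1)}$. I know of no later improvement of these seed requirements.

**Error-free seeds.** For fixed $s$, Mossel and Xu [MX] need $n^{3a}$ seeds when $np\le n^a$ with $a<1/6$ fixed. They need $O(\log n)$ seeds at certain densities $np\asymp n^{1/k}$.

**No seeds.** Let $\rho=s(1-p)/(1-ps)$ be the edge correlation. Polynomial-time exact recovery is known for fixed $\rho$ in two cases:

- $\rho^2>\alpha\approx0.338$, Otter's constant ([MWXY]; see [CWY] for near-quadratic time at polylogarithmic degree);
- $\rho>0$ and $d=n^{\Omega(1)}$ (Ding and Li [DL], who guess a bounded number of correct seeds).

For $d=n^{o(1)}$ and $\rho^2<\alpha$ there is low-degree evidence of hardness [DDL, Li]. Quasi-polynomial and subexponential algorithms for various ranges appear in [BCLSS, MX].

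### 1.2 New results

Define $I(\mu,\lambda)=\mu\log(1+\mu/\lambda)$.

**Theorem 1.** *For every $\varepsilon\in(0,1/2]$ there is $C=C(\varepsilon)$ with the following property. Assume*
$$p\le1-\varepsilon,\qquad D\ge(1+\varepsilon)\log n,\qquad ns^2\ge C\log n.\tag{A}$$
*Suppose $\mathcal S$ has at most $N$ pairs, of which at least $m$ are correct. Put*
$$\mu(j)=\frac mn\big((1-\varepsilon)D\big)^j,\qquad\lambda(j)=\frac N{n^2}\,d^{2j}.$$
*Suppose that, for some integer $\ell\ge1$, possibly depending on $n$,*
$$\mu(\ell)\ge C\qquad\text{and}\qquad I\big(\mu(\ell),\lambda(\ell)\big)\ge C\Lambda.\tag{B}$$
*Then a randomized algorithm, given $G_1,G_2,\mathcal S$ and $p,s,m,N,\varepsilon$, outputs $\pi^*$ w.h.p. Its running time is that of $O(\log^3n)$ multiplications of $n\times n$ matrices.*

The second condition in (A) is the information-theoretic threshold, up to the factor $1+\varepsilon$ [MX, WXY]. The third is automatic for fixed $s$.

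**Corollary 2 (permutation model).** *Under (A), exact recovery succeeds if, for some integer $\ell\ge1$,*
$$\beta\ge\frac{2C}{(1-\varepsilon)^\ell}\max\left\{\frac{\Lambda}{D^\ell},\ \sqrt{\frac{\Lambda}{ns^{2\ell}}}\right\}.\tag{3}$$
*In particular, it succeeds if*
$$\beta n\ge2C\Lambda\sqrt n\,\big((1-\varepsilon)s\big)^{-\lceil\log n/(2\log d)\rceil}.\tag{4}$$
*For fixed $s$, the right side of (4) is $O(\sqrt n)$ when $d=n^{\Omega(1)}$, and is always at most $n^{1/2+O(1/\log\log n)}$.*

The cases $\ell=1,2$ of (3) already improve (1) and (2). They replace $\log n$ by $\log(e/s)$, delete the third term of (2), and drop the restriction on $np^2$. Larger $\ell$ gives further polynomial gains. For fixed $s<1$, the sufficient numbers of correct seeds compare as follows, up to constants.

| Density | Yu–Xu–Lin | This paper |
|---|---|---|
| $p$ constant | $\sqrt{n\log n}$ | $\sqrt n$ |
| $p=n^{-3/5}$ | $n^{3/5}\sqrt{\log n}$ | $\sqrt n$ |
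| $p=n^{-9/10}$ | $n^{4/5}\log n$ | $\sqrt n$ |
| $np=\log^2n$ | $n/\log^3n$ | $n^{1/2+o(1)}$ |

The corollary includes two regimes in which no seedless polynomial-time algorithm is known: $d=n^{o(1)}$ with $s^2<\alpha$, and $s\to0$.

**Corollary 3 (error-free seeds, or none).** *Assume (A), and let*
$$m_0=\Big\lceil2C\Lambda\big((1-\varepsilon)s\big)^{-2\lceil\log n/\log d\rceil}\Big\rceil.$$
*Then $m_0$ error-free seeds suffice for exact recovery in the time of Theorem 1. Without seeds, $\pi^*$ can be recovered w.h.p. in time $n^{m_0+O(1)}$.*

For fixed $s$ we have $m_0=\exp(O(\log n/\log d))$. When $d=n^{\Omega(1)}$ this recovers the theorem of [DL]. When $d=n^{o(1)}$ it improves the seed bound of [MX]. For $e^{\sqrt{\log n}}\le d\le n^{o(1)}$ and $\rho^2<\alpha$, the exponent $m_0$ matches the scale in [DDL], which gives evidence that polynomials of degree $\exp(o(\log n/\log d))$ fail.

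**Limitations.** The constants are large, the algorithm uses $p$ and $s$, and the failure probability is $o(1)$ rather than the $1/n$ of [YXL]. When $s=n^{-\Omega(1)}$, the case $\ell=1$ of (3) has the same order as (1). The lower bound in Section 7 concerns low-degree polynomials only.

### 1.3 Method and credit

We maintain a list of candidate pairs, almost all of which may be wrong. Each round uses the current list to test pairs in a new random block of vertices, and produces a much sparser list.

The difficulty is that the blocks of the two graphs cannot be aligned without knowing $\pi^*$. A vertex that is new in $G_1$ may already have been used in $G_2$. Three devices handle this:

1. a test whose false-positive bound needs fresh randomness in only one graph;
2. a cap on the number of candidates per vertex, which limits the damage from reused vertices;
3. voting over independent partitions, which removes their remaining errors.

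Multi-hop witnesses come from [MX, YXL]. Iterative amplification of a weak matching signal appears in [DL], and random vertex partitions appear in [MRT]. Iterated sample splitting removes a factor $\sqrt{\log n}$ for planted clique in [DGP]. Our test uses the self-normalization argument of Bercu and Touati [BT]. The completion step follows [BCLSS, MWXY], and the enumeration in Corollary 3 follows [MX].

## 2. Preliminaries

Throughout, $n$ is large. Condition on $\pi^*$ and $\mathcal S$. The algorithm is equivariant under relabelling, so we may assume $\pi^*$ is the identity. Correct pairs are then the *diagonal* pairs $(u,u)$.

Let $A,B$ be the adjacency matrices. The pairs $(A_e,B_e)$ are independent over $e$, with Bernoulli$(q)$ marginals and $\mathbb E A_eB_e=r$. Note that $q^2=pr$. The intersection graph $H=G_1\cap G_2$ has law $\mathcal G(n,r)$.

Write $\kappa=\mu^2/\lambda$. We use three elementary properties of $I$.

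- **(I1)** $I$ increases in $\mu$ and decreases in $\lambda$. For $0<c\le1$, concavity gives $I(c\mu,\lambda/c)\ge c^3I(\mu,\lambda)$.
- **(I2)** $I=\mu\log(1+\kappa/\mu)$ increases in each of $\mu,\kappa$ when the other is fixed.
- **(I3)** $\frac12\min(\mu,\kappa)\le I\le\kappa$, and $I\ge\frac12\min(\mu,\sqrt\kappa)\log\kappa$.

The last inequality follows from (I2) by replacing $\mu$ with $\min(\mu,\sqrt\kappa)$.

Besides the usual Chernoff and Hoeffding bounds, we use the following forms for a binomial variable $Y$ with mean $z$:
$$\mathbb P(Y\ge t)\le(ez/t)^t\quad(t>0),\qquad\mathbb P(Y\le t)\le e^{-z}(ez/t)^t\quad(0<t\le z).\tag{5}$$

**Lemma 4 (growth of balls).** *Assume (A).*

*(a) W.h.p., for every $k\ge0$, every ball of radius $k$ in $G_1$ or $G_2$ has at most $25d^k$ vertices.*

*(b) Fix $\emptyset\ne M\subseteq W\subseteq[n]$ with $|W|\ge(1-\varepsilon/4)n$. W.h.p., uniformly in $M$ and $W$, for every $k\ge0$ the ball of radius $k$ around $M$ in $H[W]$ has at least $\min\{|M|((1-\varepsilon)D)^k,\ \varepsilon n/16\}$ vertices.*

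*Proof.* Explore by breadth-first search, and let $S_k$ be the $k$th sphere.

(a) Put $b_1=8d$ and $b_{k+1}=(1+2^{-k})db_k$, so that $8d^k\le b_k\le22d^k$. By (5), $\mathbb P(|S_1|>b_1)\le e^{-8d}$.

Given the exploration so far, with $|S_k|\le b_k$, the size $|S_{k+1}|$ is dominated by a binomial with mean at most $db_k$. It exceeds $b_{k+1}$ with probability at most $\exp(-4^{-k}db_k/3)\le e^{-8d}\le n^{-8}$. Take a union bound over centres and $k\le n$, and sum the sphere sizes.

(b) Put $a_k=|M|((1-\varepsilon)D)^k$. Stop once the ball has at least $\varepsilon n/16$ vertices. Suppose we have not stopped and $|S_k|\ge a_k$, and put $y=\min(ra_k,\varepsilon/8)$.

At least $(1-5\varepsilon/16)n$ vertices of $W$ are unexplored. Each joins $S_{k+1}$ independently with probability at least $1-e^{-y}\ge(1-\varepsilon/8)y$. So the conditional mean of $|S_{k+1}|$ is at least $(1-\varepsilon/2)ny$. Except with probability $e^{-\Omega(ny)}$,
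$$|S_{k+1}|\ge(1-\varepsilon)ny\ge\min(a_{k+1},\varepsilon n/16).$$
Since $a_k\ge2^k$, there are $O(\log n)$ steps, and $ny\ge\min(2^kD,\varepsilon n/8)$. The failure probabilities sum to $o(1)$. ∎

A *witness* for $(u,v)$ in a set of pairs is a member $(i,j)$ with $A_{ui}=B_{vj}=1$.

**Lemma 5 (completion).** *There is $\delta_0=\delta_0(\varepsilon)\in(0,1)$ and, under (A) with $C$ large, a threshold $\tau=\tau(n,D,\varepsilon)$ such that the following holds w.h.p. Start from any set of at least $(1-\delta_0)n$ diagonal pairs. Repeatedly add all pairs having at least $\tau$ witnesses in the current set. After $\lceil\log_2n\rceil$ rounds, the set is exactly the diagonal.*

*Proof.* Choose $0<\gamma\le\varepsilon/3$ with $(1+\varepsilon)\big(1-2\gamma\log\frac e{2\gamma}\big)\ge1+\varepsilon/2$, and put $\delta_0=\gamma/(2e^2)$. We choose $\tau$ so that w.h.p.:

1. $\sum_iA_{ui}B_{vi}<\tau$ for all $u\ne v$;
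2. $H$ has minimum degree at least $\tau+\gamma D$;
3. every set $X$ with $|X|\le\delta_0n$ spans at most $\gamma D|X|/4$ edges of $H$.

The sum in item 1 is binomial with mean at most $pD$. The degrees in $H$ are binomial with mean in $[D-1,D]$.

If $D\ge C_2\log n$ for a large enough $C_2(\varepsilon)$, take $\tau=(1-2\varepsilon/3)D$. Items 1 and 2 follow from Chernoff and union bounds.

Otherwise $p=D/(ns^2)\le C_2/C$, and we take $\tau=\gamma D$. By (5), item 1 fails for a given pair with probability at most $(ep/\gamma)^{\gamma D}\le n^{-3}$, if $C$ is large. Item 2 fails for a given vertex with probability at most $e^{1-D}(e/(2\gamma))^{2\gamma D}\le en^{-1-\varepsilon/2}$.

For item 3, put $z_k=2ek/(\gamma n)$, which is at most $1/e$ for $k\le\delta_0n$. By (5), the failure probability is at most
$$\sum_{1\le k\le\delta_0n}\Big(\frac{en}k\,z_k^{\gamma D/4}\Big)^k=\sum_{1\le k\le\delta_0n}\Big(\frac{2e^2}\gamma\,z_k^{\gamma D/4-1}\Big)^k=o(1).$$

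By item 1, no off-diagonal pair is ever added. Let $X$ be the current set of unmatched vertices. By item 3, at least half of them have at most $\gamma D$ neighbours in $H[X]$. By item 2, each of these has at least $\tau$ witnesses and is added. So $|X|$ at least halves in every round. ∎

## 3. A test that needs randomness on only one side

Call $\mathcal L\subseteq[n]^2$ a *$(\mu,\lambda)$-list* if it contains at least $\mu/r$ diagonal pairs and at most $\lambda/q^2$ pairs in total. No other structure is assumed.

**Lemma 6.** *Let $p\le1-\varepsilon$ and $\delta\in(0,1)$. There is $K=K(\varepsilon,\delta)\ge1$ with the following property. Suppose $\mu\ge K$ and $I(\mu,\lambda)\ge K$. For every $\mathcal L\subseteq[n]^2$ there is a test on vectors $a,b\in\{0,1\}^n$, reading only coordinates $a_i,b_j$ with $(i,j)\in\mathcal L$, such that:*

*(Soundness) For every fixed $b$, if the $a_i$ are independent Bernoulli$(q)$, the test accepts with probability at most $e^{-I(\mu,\lambda)/K}$.*

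*(Completeness) If $\mathcal L$ is a $(\mu,\lambda)$-list and the $(a_i,b_i)$ are independent copies of $(A_e,B_e)$, the test accepts with probability at least $1-\delta$.*

*The test can be evaluated on all pairs of rows $(A_u,B_v)$ with $O(1)$ matrix multiplications.*

*Proof.* Put $R=2(4e/\delta)^2$ and $K=64(1+R)/(\varepsilon^2\delta)$.

**Case 1: $\mu>R\lambda$.** Let $\Gamma=\{i:\ b_j=1\text{ for some }(i,j)\in\mathcal L\}$. Accept if
$$q|\Gamma|\le2\lambda/\delta\qquad\text{and}\qquad\sum_{i\in\Gamma}a_i\ge\mu/2.$$

For fixed $b$, (5) and the choice of $R$ bound the acceptance probability by
$$\Big(\frac{4e\lambda}{\delta\mu}\Big)^{\mu/2}\le\Big(\frac{2\mu}\lambda\Big)^{-\mu/4}\le e^{-I/4}.$$

For completeness, $\mathbb E\,q|\Gamma|\le q^2|\mathcal L|\le\lambda$, so the first condition fails with probability at most $\delta/2$. Also $\sum_{i\in\Gamma}a_i\ge\sum_{(i,i)\in\mathcal L}a_ib_i$, and the right side is binomial with mean at least $\mu$. So the second condition fails with probability at most $e^{-\mu/8}\le\delta/2$.

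**Case 2: $\mu\le R\lambda$.** Put $\bar a_i=a_i-q$, $\bar b_j=b_j-q$ and $\sigma^2=q(1-q)$. Define
$$w_i=\sum_{j:(i,j)\in\mathcal L}\bar b_j,\qquad Z=\sum_i\bar a_iw_i,\qquad Y=\sum_i(\bar a_i^2+\sigma^2)w_i^2,\qquad\theta=\frac{\varepsilon\delta}{16}\cdot\frac\mu{\lambda+\mu}.$$
Accept if $Z-\theta Y/2\ge\varepsilon\mu/4$.

*Soundness.* For every real $z$ we have $e^{z-z^2/2}\le1+z+z^2/2$. Indeed, $\log(1+z+z^2/2)-z+z^2/2$ vanishes at $0$, and its derivative $z(1+z/2+z^2/2)/(1+z+z^2/2)$ has the sign of $z$. For fixed $b$ this gives
$$\mathbb E\exp\big(\theta\bar a_iw_i-\theta^2\bar a_i^2w_i^2/2\big)\le1+\theta^2\sigma^2w_i^2/2\le\exp(\theta^2\sigma^2w_i^2/2).$$
By independence, $\mathbb Ee^{\theta Z-\theta^2Y/2}\le1$. By Markov's inequality and $I\le\mu^2/\lambda$, the acceptance probability is at most
$$\exp\Big(-\frac{\varepsilon^2\delta}{64}\cdot\frac{\mu^2}{\lambda+\mu}\Big)\le\exp\Big(-\frac{\mu^2}{K\lambda}\Big)\le e^{-I/K}.$$

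*Completeness.* Let $\mu'\ge\mu$ be $r$ times the number of diagonal pairs in $\mathcal L$. Since $Z=\sum_{(i,j)\in\mathcal L}\bar a_i\bar b_j$, we have $\mathbb EZ=(1-p)\mu'\ge\varepsilon\mu'$.

A diagonal term has second moment at most $\mathbb E(a_i+q^2)(b_i+q^2)\le4r$. An off-diagonal term has variance $\sigma^4\le q^2$. Distinct terms are uncorrelated unless they are indexed by $(i,j)$ and $(j,i)$. Hence
$$\operatorname{Var}Z\le2\lambda+4\mu'.$$
In $\mathbb EY$, a term $(\bar a_i^2+\sigma^2)\bar b_j\bar b_k$ with $j\ne k$ has mean zero, because one of $j,k$ differs from $i$. Hence also
$$\mathbb EY\le2\lambda+4\mu'.$$

Since $\mu\ge K$ and $\mu^2/\lambda\ge K$, Chebyshev's inequality gives
$$\mathbb P(Z<\varepsilon\mu'/2)\le\frac{16(\lambda+\mu')}{\varepsilon^2\mu'^2}\le\frac{32}{\varepsilon^2K}\le\frac\delta2.$$
By Markov's inequality, $Y\le8(\lambda+\mu')/\delta$ with probability at least $1-\delta/2$. In that case $\theta Y/2\le\varepsilon\mu'/4$, because $\mu/(\lambda+\mu)\le\mu'/(\lambda+\mu')$. So the test accepts with probability at least $1-\delta$.

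In both cases, one matrix product gives $\Gamma$ or $w$ for all rows $B_v$. At most two more give all the statistics. ∎

## 4. The algorithm

### 4.1 Parameters

Put $\eta=\varepsilon/30$, $\delta=\delta_0\eta^3/16$ and $K=K(\varepsilon,\delta)$. Say that $(\mu,\lambda)$ has *strength* $x\ge1$ if $\mu\ge K$ and $I(\mu,\lambda)\ge Kx$. The soundness bound of Lemma 6 is then at most $e^{-x}$.

Choose $C_0\ge1$ large in terms of $\eta$ and $K$. Put $C_1=2KC_0$ and $c=\min\{\varepsilon/(16C_1),1/625\}$. Finally choose $C$ large in terms of all these constants, and in particular $C\ge eC_1/c^3$.

Let $h$ be the least positive integer with $\mu(h)\ge C_1$. Then $h\le\ell$ and $h=O(\log n)$. Put
$$\mu_0=\min\{\mu(h)/2,\ \varepsilon D/16\},\qquad\lambda_0=625\lambda(h).$$

Let $x_t=2^tC_0\Lambda$, and let $T\ge0$ be the least integer with $x_T\ge4\log n$. Then $T=O(\log\log n)$. For $1\le t\le T$ put
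$$\eta_t=\frac\eta{t^2},\qquad\nu_t=e^{-x_{t-1}/16},\qquad\mu_t=\frac{\eta_t^2D}4,\qquad\lambda_t=\frac{17d^2\nu_t}{\eta_t^2}.$$
By the minimality of $T$, we have $\nu_t\ge n^{-1/4}$. Also put $\eta_{T+1}=\eta$ and $\eta_0=1-\sum_{t=1}^{T+1}\eta_t\ge1-3\eta$.

**Lemma 7.** *For $0\le t\le T$, the pair $(\mu_t,\lambda_t)$ has strength $x_t$.*

*Proof.* First let $t=0$. Since $D\to\infty$, we have $\mu_0\ge C_1/2\ge K$. The minimality of $h$, together with $m\le n$ when $h=1$, gives $\mu(h)\le C_1D$. Hence $\mu_0\ge c\mu(h)$ and $\lambda_0\le\lambda(h)/c$.

If $h=\ell$, then (I1) and (B) give $I(\mu_0,\lambda_0)\ge c^3C\Lambda\ge Kx_0$.

If $h<\ell$, use the identity
$$\frac{\mu(j)^2}{\lambda(j)}=\frac{m^2}N\big((1-\varepsilon)s\big)^{2j}.\tag{6}$$
By (B) and (I3), this quantity is at least $C$ for $j=\ell$. It is therefore at least $C/s^2$ for $j=h$. So $\mu_0^2/\lambda_0\ge c^3C/s^2\ge eC_1/s$, and (I2) gives
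$$I(\mu_0,\lambda_0)\ge\tfrac12C_1\log(1+2e/s)\ge Kx_0.$$

Now let $t\ge1$. Then $\mu_t=\Omega(\log n/(\log\log n)^4)\ge128K$. Since $x_t=2^tC_0(1+\log(1/s))$, a large enough $C_0$ ensures, for all $t\ge1$ and $s\le1$,
$$\frac{\mu_t^2}{\lambda_t}=\frac{\eta^6s^2}{272\,t^{12}}\,e^{x_t/32}\ge e^{x_t/64}\ge(128K)^2.$$
By (I3), $I(\mu_t,\lambda_t)\ge\frac12\cdot128K\cdot x_t/64=Kx_t$. ∎

### 4.2 One run

Say that $(u,v)$ *passes $\mathcal L_t$* if the test of Lemma 6, with list $\mathcal L_t$ and parameters $(\mu_t,\lambda_t)$, accepts $(A_u,B_v)$.

1. **Partition.** Give each vertex of each graph an independent label in $\{0,\dots,T+1\}$, equal to $t$ with probability $\eta_t$. Let $U_t$ and $V_t$ be the label classes in $G_1$ and $G_2$.

2. **Spread the seeds.** Let $\mathcal L_0$ consist of the pairs $(u,v)\in U_0\times V_0$ for which some seed $(i,j)\in U_0\times V_0$ satisfies
$$\operatorname{dist}_{G_1[U_0]}(u,i)\le h-1,\qquad\operatorname{dist}_{G_2[V_0]}(v,j)\le h-1.$$

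3. **Amplify.** For $t=1,\dots,T$, collect the pairs in $U_t\times V_t$ that pass $\mathcal L_{t-1}$. For each $u$ that is the first coordinate of more than $17n\nu_t/\eta_t^2$ collected pairs, discard all those pairs. The remaining pairs form $\mathcal L_t$.

4. **Vote.** Give one vote to each pair in $U_{T+1}\times V_{T+1}$ that passes $\mathcal L_T$.

### 4.3 Combining the runs

Perform $J=\lceil\log^2n\rceil$ runs on the same graphs, with independent labels. Keep the pairs with at least $\eta^2(1-\eta/2)J$ votes. Apply the completion procedure of Lemma 5 to them, and output the result.

Each run uses $O(h+T+1)=O(\log n)$ matrix multiplications, and the completion uses $O(\log n)$ more. This gives the stated running time.

## 5. Proof of Theorem 1

Put $W_t=U_t\cap V_t$. These sets depend on the hidden alignment and are used only in the analysis. Fix $m$ vertices $i$ with $(i,i)\in\mathcal S$. Call a run *well seeded* if at least $m/2$ of them lie in $W_0$. Say that a run *misses* $u$ if $u\in W_{T+1}$ but $(u,u)$ receives no vote in that run.

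**Lemma 8.** *In a single run:*

*(a) With probability at least $1-n^{-2}$, no pair $(u,v)$ with $u\in W_{T+1}$ and $v\ne u$ receives a vote.*

*(b) The probability that the run is well seeded and misses more than $2\delta n$ vertices is $o(1)$.*

*Proof.* Condition on the labels.

**Independence.** Fix $1\le t\le T+1$. Let $\mathcal F_t$ be generated by the variables $(A_e,B_e)$ with $e\cap W_t=\emptyset$. For $u\in W_t$, put
$$\xi_u=(A_{ui},B_{ui})_{i\notin W_t}.$$
The $\xi_u$ are independent of each other and of $\mathcal F_t$.

The list $\mathcal L_{t-1}$ is determined by $G_1[U_0\cup\dots\cup U_{t-1}]$ and $G_2[V_0\cup\dots\cup V_{t-1}]$. Both vertex sets are disjoint from $W_t$, so $\mathcal L_{t-1}$ is $\mathcal F_t$-measurable.

Let $u\in W_t$ and $v\in V_t$. The test of $(u,v)$ reads $A_u$ only on $U_{t-1}$, and these entries are part of $\xi_u$. It reads $B_v$ only on $V_{t-1}$. Those entries are part of $\xi_v$ if $v\in W_t$, and are $\mathcal F_t$-measurable otherwise. Lemmas 6 and 7 therefore give two facts, conditionally on $\mathcal F_t$.

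- **(F1)** For $u\in W_t$ and $v\in V_t\setminus\{u\}$, the pair $(u,v)$ passes $\mathcal L_{t-1}$ with probability at most $e^{-x_{t-1}}$, whatever $\mathcal L_{t-1}$ is.
- **(F2)** If $\mathcal L_{t-1}$ is a $(\mu_{t-1},\lambda_{t-1})$-list, the pairs $(u,u)$ with $u\in W_t$ pass independently, each with probability at least $1-\delta$.

We claim nothing about pairs whose first coordinate lies in $U_t\setminus W_t$.

Part (a) follows from (F1) with $t=T+1$ and a union bound, since $e^{-x_T}\le n^{-4}$.

For (b), note that $\eta_0^2\ge1-\varepsilon/5$. By Chernoff bounds, w.h.p. $|W_0|\ge(1-\varepsilon/4)n$ and $|W_t|\ge\eta_t^2n/2$ for all $t\ge1$. Fix well-seeded labels with these properties. We show that w.h.p. every $\mathcal L_t$ is a $(\mu_t,\lambda_t)$-list.

**The first list.** By Lemma 4(a), $|\mathcal L_0|\le N(25d^{h-1})^2=\lambda_0/q^2$. The list contains $(u,u)$ whenever $u$ is within distance $h-1$ of a correct seed in $H[W_0]$. By Lemma 4(b), the number of such $u$ is at least
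$$\min\big\{\tfrac m2((1-\varepsilon)D)^{h-1},\ \varepsilon n/16\big\}\ge\mu_0/r.$$

**The inductive step.** Let $1\le t\le T$. Condition on $\mathcal F_t$, and suppose $\mathcal L_{t-1}$ is a $(\mu_{t-1},\lambda_{t-1})$-list. The discarding rule guarantees
$$|\mathcal L_t|\le17n^2\nu_t/\eta_t^2=\lambda_t/q^2.$$
It remains to count the diagonal pairs.

Let $F$ be the number of passing pairs $(u,v)$ with $u\in W_t$ and $v\in V_t\setminus\{u\}$. By (F1), $\mathbb EF\le n^2\nu_t$. The variable $F$ is a function of the independent $\xi_u$, and changing one of them changes $F$ by at most $2n$. The Efron–Stein inequality gives $\operatorname{Var}F\le2n^3$. Hence
$$\mathbb P(F>2n^2\nu_t)\le\frac2{n\nu_t^2}\le2n^{-1/2}.$$

Since $n\nu_t/\eta_t^2\ge1$, each vertex $u\in W_t$ whose pairs are discarded contributes more than $16n\nu_t/\eta_t^2$ to $F$. If $F\le2n^2\nu_t$, there are at most $\eta_t^2n/8\le|W_t|/4$ such vertices.

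By (F2) and Hoeffding's inequality, at least $3|W_t|/4$ diagonal pairs pass, except with probability $e^{-\Omega(|W_t|)}$. So $\mathcal L_t$ has at least $|W_t|/2\ge\eta_t^2n/4=\mu_t/r$ diagonal pairs.

Each step fails with probability $O(n^{-1/2})$, and there are $O(\log\log n)$ steps. Thus $\mathcal L_T$ is w.h.p. a $(\mu_T,\lambda_T)$-list. Now (F2) with $t=T+1$ and Hoeffding's inequality give (b). ∎

We now combine the runs. They share the graphs, so we use independence between runs only for events determined by the labels.

**No wrong pair is kept.** W.h.p. the conclusion of Lemma 8(a) holds in all $J$ runs. A pair $(u,v)$ with $u\ne v$ can then receive a vote only in runs where
$$u\in U_{T+1},\qquad u\notin V_{T+1},\qquad v\in V_{T+1}.$$
The number of such runs is $\mathrm{Bin}(J,\eta^2(1-\eta))$. It is below $\eta^2(1-\eta/2)J$ except with probability $e^{-\Omega(J)}$. A union bound over pairs shows that w.h.p. only diagonal pairs are kept.

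**Almost all correct pairs are kept.** By $N\ge m$, (6), (I3) and (B), we have $m\ge m^2/N\ge C$. Each of the $m$ fixed vertices lies in $W_0$ independently with probability at least $0.9$. So a run fails to be well seeded with probability at most $e^{-m/4}\le\delta/2$. These events are independent across runs, and w.h.p. at most $\delta J$ of them occur.

By Lemma 8(b) and Markov's inequality, w.h.p. at most $\delta J$ well-seeded runs miss more than $2\delta n$ vertices. The total number of misses is then at most $2\delta J\cdot n+J\cdot2\delta n=4\delta nJ$.

By Hoeffding's inequality, w.h.p. every vertex lies in $W_{T+1}$ in at least $\eta^2(1-\eta/4)J$ runs. If $(u,u)$ is not kept, then $u$ was missed at least $\eta^3J/4$ times. The number of such $u$ is at most $16\delta n/\eta^3=\delta_0n$.

Thus w.h.p. we keep at least $(1-\delta_0)n$ pairs, all of them correct. Lemma 5 holds simultaneously for all such starting sets, so the completion outputs $\pi^*$. ∎

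## 6. Proofs of the corollaries

By (I3), condition (B) holds whenever
$$\mu(\ell)\ge2C\Lambda\qquad\text{and}\qquad\mu(\ell)^2/\lambda(\ell)\ge2C\Lambda.\tag{7}$$

**Corollary 2.** Take $N=n$ and $m=\beta n$. By (6), condition (3) implies (7). For $\ell=\lceil\log n/(2\log d)\rceil$ we have $D^\ell=s^\ell d^\ell\ge s^\ell\sqrt n$, so (4) implies (3). The final assertion follows from $d\ge\log n$. ∎

Since $m$ is only a lower bound in Theorem 1, the algorithm does not need to know $\beta$. It can use the least $m$ that satisfies the stated condition.

**Corollary 3.** Take $N=m=m_0$ and $\ell=\lceil\log n/\log d\rceil$. Since $d^\ell\ge n$, both quantities in (7) are at least $m_0((1-\varepsilon)s)^{2\ell}\ge2C\Lambda$. This proves the first claim.

Without seeds, run the algorithm on every injection $[m_0]\to[n]$, viewed as a seed set. One of these is the restriction of $\pi^*$, so w.h.p. $\pi^*$ is among the outputs. (If $m_0>n$, list all permutations instead.) Return the listed permutation that aligns the most edges.

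By [WXY, Theorem 4], $\pi^*$ is w.h.p. the unique maximizer of the number of aligned edges if
$$n\big(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}}\big)^2\ge(1+\varepsilon')\log n$$
for a fixed $\varepsilon'>0$, where $p_{ab}=\mathbb P(A_e=a,B_e=b)$. Here the left side equals
$$D\Big(\sqrt{1-p+p(1-s)^2}-\sqrt p\,(1-s)\Big)^2\ge D(1-\sqrt p)^2.$$
If $p$ is below a small constant $p_0(\varepsilon)$, this is at least $(1+\varepsilon/2)\log n$. Otherwise it is at least $p_0C(\varepsilon^2/4)\log n$, which suffices for large $C$. ∎

## 7. Low-degree evidence for the exponent 1/2

In the permutation model, relabel $G_2$ so that the seed permutation is the identity. The hidden alignment $\varphi$ is then uniform among permutations with exactly $m$ fixed points. Let $P_m$ be the resulting law of $(A,B)$. Let $P$ be the law when $\varphi$ is uniform, so that the seeds carry no information. Let $Q$ be the law of two independent $\mathcal G(n,q)$ graphs, where $0<q<1$.

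**Proposition 9.** *Let $k\ge1$ satisfy $k(m+k)^2\le n$, and put $\Sigma_k=\sum_{j=1}^k(6js^2)^j$. Every polynomial $f(A,B)$ of degree at most $2k$ with $\mathbb E_Qf^2\le1$ satisfies*
$$(\mathbb E_{P_m}f-\mathbb E_Pf)^2\le O\Big(\frac{k(m+k)^2}n\Big)\Sigma_k,\qquad(\mathbb E_Pf-\mathbb E_Qf)^2\le\Sigma_k.$$

The second bound is the standard seedless calculation (cf. [DDL]).

*Proof.* For an edge set $E$, put $\chi_E(A)=\prod_{e\in E}\big((A_e-q)/\sqrt{q(1-q)}\big)$. The products $\chi_E(A)\chi_{E'}(B)$ form an orthonormal basis under $Q$. Given $\varphi$, such a product has mean $\rho^{|E|}\mathbf 1\{\varphi E=E'\}$, and $\rho\le s$.

The number of isomorphism classes of $j$-edge sets is at most $\binom{2j^2}j\le(6j)^j$. For $E,E'$ in a class $\mathcal H$, we have $P(\varphi E=E')=1/|\mathcal H|$. Cauchy–Schwarz now gives the second bound. For the first, it suffices to show, for each class whose graphs have $v\le2k$ vertices, that
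$$\sum_{E,E'\in\mathcal H}\Big(P_m(\varphi E=E')-\frac1{|\mathcal H|}\Big)^2=O\Big(\frac{k(m+k)^2}n\Big).\tag{8}$$

Let $x,y$ range over the $(n)_v=n(n-1)\cdots(n-v+1)$ tuples of $v$ distinct vertices. Each member of $\mathcal H$ is represented by $a$ tuples, where $a$ is its number of automorphisms. The difference in (8) equals $a^{-1}$ times the sum of $P_m(\varphi x=y)-1/(n)_v$ over the $a^2$ pairs representing $(E,E')$. By Cauchy–Schwarz, the left side of (8) is at most
$$\sum_{x,y}\Big(P_m(\varphi x=y)-\frac1{(n)_v}\Big)^2=\sum_{x,y}P_m(\varphi x=y)^2-1.$$

Suppose $x$ and $y$ differ in exactly $g$ coordinates. The other $v-g$ vertices are all fixed with probability at most $(m/n)^{v-g}$. Given its fixed set, $\varphi$ is a uniform derangement of $n'=n-m$ points.

A uniform permutation of $n'$ points takes $g$ prescribed values with probability at most $1/(n')_g$. Given these values, the rest is a uniform bijection between two sets of size $n'-g$ that share all but at most $g$ points. It has no fixed point with probability at most $e^{-1}+O(v/n)$. The unconditional probability of a derangement is $e^{-1}+O(1/n)$. Therefore
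$$P_m(\varphi x=y)\le(m/n)^{v-g}\,n^{-g}\big(1+O(v(m+v)/n)\big).$$
There are at most $\binom vgn^{v+g}$ such pairs $(x,y)$. Summing over $g$,
$$\sum_{x,y}P_m(\varphi x=y)^2\le(1+m^2/n)^v\big(1+O(v(m+v)/n)\big).$$
This proves (8). ∎

Fix $b\in(0,1/2)$ and let $m\le n^{1/2-b}$. For every $s$, the first bound is $o(1)$ when $k\le b\log n/\log\log n$. In this sense, polynomials of that degree cannot tell the seeds from a random permutation.

If also $s=(\log n)^{-t}$ for a fixed $t>1$, both bounds are $o(1)$ for $k=\lfloor1/s\rfloor$. Polynomials of superlogarithmic degree then cannot even separate the seeded instance from independent graphs. For the same $s$ and $d=n^{\Omega(1)}$, Corollary 2 gives exact recovery from $\sqrt n\,(\log n)^{O(1)}$ correct seeds. In this regime our algorithm and the low-degree bound meet at the exponent $1/2$.
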